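\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Braids and the Khovanov-Rozansky theory]
{Braids, regular sequences and the Khovanov-Rozansky theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's bounds on the gradings of the
Khovanov-Rozansky cohomologies of a closed braid. All four bounds
are obtained directly from the defining matrix factorizations, by
dividing by a regular sequence that acts trivially up to homotopy.
No graph relations are used.
\end{abstract}

\maketitle

\section{Introduction}

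M. Khovanov and L. Rozansky used matrix factorizations to attach to
a closed braid a bigraded cohomology $H_n$ for every $n\geq2$
\cite{KR1}, and a triply graded cohomology $H$ \cite{KR2}. H. Wu
\cite{Wu1} showed that the writhe and the numbers of strands and
crossings of the braid restrict the gradings in which these
cohomologies can be non-zero. His theorem refines the
Morton-Franks-Williams inequality \cite{FW,Mo}, and leads to bounds
on the braid index and on the self-linking number of a transversal
link. The purpose of this paper is to deduce it from the definitions
by one elementary computation.

We follow the sign and grading conventions of \cite{Wu1}, which are
recalled in Section \ref{kr}. For a closed braid $B$ with $b$
strands and writhe $w$, let $\hat{H}(B)$ be obtained from $H(B)$ by
adding $\frac{w+b}{2}$ to the $a$-grading and to the $x$-grading,
and subtracting it from the cohomological grading. Write
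$\hat{g}_{min}(B)$, $\hat{g}_{max}(B)$ for the lowest and highest
$a$-degrees that occur in $\hat{H}(B)$, and $g^{(n)}_{min}(B)$,
$g^{(n)}_{max}(B)$ for the lowest and highest quantum degrees that
occur in $H_n(B)$.

\begin{theorem}[{\cite[Theorem 1.1]{Wu1}}]\label{main}
Let $B$ be a closed braid on $b$ strands with $c_+$ positive and
$c_-$ negative crossings, and put $w=c_+-c_-$. Then
\begin{equation}\label{ineq}
\frac{w-b}{2}\leq\hat{g}_{min}(B)\leq\hat{g}_{max}(B)
\leq\frac{w+b}{2}-1,
\end{equation}
and, for every $n\geq2$,
\begin{equation}\label{ineq-n}
(n-1)(w-b)-2c_-\leq g^{(n)}_{min}(B)\leq g^{(n)}_{max}(B)
\leq(n-1)(w+b)+2c_+.
\end{equation}
\end{theorem}

The content of the theorem is a bound on the gradings of the
cohomology of each resolution $\Gamma$ of $B$. In \cite{Wu1}, this
bound is proved by simplifying $\Gamma$ inductively, using the
direct sum decompositions of \cite{KR1,KR2}. Wu later gave a shorter
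argument for \eqref{ineq-n} \cite{Wu2}, by induction on $n$ through
E. Wagner's composition product \cite{Wag}, and extended it to
colored braids \cite{Wu3}. These arguments start from the theorem
that the graded dimension of $H_n(\Gamma)$ is the graph polynomial
of \cite{MOY}. That theorem again rests on the direct sum
decompositions, together with the fact that the corresponding
relations suffice to evaluate every graph. Inequality \eqref{ineq}
can also be read off from the range of the Hochschild degree, once
$H$ has been identified with the Hochschild homology of Soergel
bimodules \cite{Kh}. An asymptotic form of \eqref{ineq-n} was found
independently by N. Dunfield, S. Gukov and J. Rasmussen \cite{DGR}.

The proof given here treats $H$ and $H_n$ in the same way, and needs
none of these results. We divide the complex of $\Gamma$ by a
regular sequence of null-homotopic elements. This multiplies the
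Poincar\'e series of its cohomology by a known factor, and the
cohomology of the quotient is no larger than the quotient itself.
If $\Gamma$ has $m$ wide edges, the outcome for $H_n$ is a
coefficientwise inequality
\[
P(H_n(\Gamma))\cdot F\leq[n]^b\,[2]^m\cdot F,
\qquad [n]=q^{1-n}+q^{3-n}+\cdots+q^{n-1},
\]
where $P$ is the Poincar\'e series and $F$ is a non-zero Laurent
polynomial with non-negative coefficients. The lower and upper
bounds follow by looking at the two ends of this inequality.

The two tools we use are known, and we include their short proofs.
Division by a null-homotopic regular sequence (Lemma \ref{divide})
is the first step in the construction of finite pushforwards by
T. Dyckerhoff and D. Murfet \cite[Sections 3 and 4]{DM}, which
N. Carqueville and Murfet \cite{CM} applied to compute $H_n$. Lemma
\ref{monic} is the familiar freeness of a Bott-Samelson bimodule as
a one-sided module; compare \cite{Kh,Ras}. Our contribution is to
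combine them, choosing the sequence so that the same factor appears
on both sides of the inequality and nothing is lost at either end.

Section \ref{kr} collects the parts of the definitions that we need,
and Section \ref{resolved} contains the proof of Theorem \ref{main}.

\section{Khovanov-Rozansky Theory}\label{kr}

\subsection{Gradings}
For $H_n$, the ground ring $R$ is the polynomial ring over $\Q$ in
the marks of a diagram, each of degree $2$, and we set $\delta=n+1$.
For $H$, the ring $R$ has one more variable $a$ and is bigraded: $a$
has degree $(2,0)$, the marks have degree $(0,2)$, and we set
$\delta=(1,1)$. The two components of a bidegree are the $a$-degree
and the $x$-degree. The shift $\{e\}$ raises all degrees by $e$.

The symbol $z^e$ stands for $q^e$ if $e\in\zed$, and for $t^kq^l$ if
$e=(k,l)\in\zed^2$. All graded vector spaces $V$ below are finite
dimensional in each degree, and we put $P(V)=\sum_e(\dim V^e)z^e$.
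Inequalities between such series are meant coefficientwise.

\subsection{Koszul factorizations}
A \emph{row} of \emph{shift} $s$ is a pair $(p,r)$ of elements of
$R$, homogeneous of degrees $\delta-s$ and $\delta+s$ (either may be
zero). It stands for the matrix factorization
$R\xrightarrow{p}R\{s\}\xrightarrow{r}R$. The tensor product of rows
$(p_i,r_i)$ of shifts $s_i$, $1\leq i\leq N$, is the \emph{Koszul
factorization}
\[
K=R\otimes_{\Q}\Lambda(\theta_1,\dots,\theta_N),\qquad
\deg\theta_i=s_i,\qquad d=\sum_{i=1}^N(p_i\theta_i+r_i\iota_i).
\]
Here $\theta_i$ acts by exterior multiplication, and $\iota_i$ is
the contraction dual to $\theta_i$. These operators anticommute,
except that $\theta_i\iota_i+\iota_i\theta_i=1$. Hence
$d^2=\sum_ip_ir_i$, and
\begin{equation}\label{homotopy}
d\iota_i+\iota_id=p_i,\qquad d\theta_i+\theta_id=r_i.
\end{equation}
The map $d$ has degree $\delta$. When $d^2=0$, we write $H(K)$ for
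the graded space $\ker d/\operatorname{im}d$.

\subsection{The cohomologies of a resolution}
Place marks on $B$, away from the crossings, so that every arc
between crossings and every component has at least one. A
\emph{resolution} $\Gamma$ of $B$ replaces each crossing either by
two parallel oriented arcs or by a wide edge. Cutting $\Gamma$ at
the marks, we get arcs and wide edges. An arc running from the mark
$v$ to the mark $y$ contributes the first row of the table below. A
wide edge with incoming marks $v,v'$ and outgoing marks $y,y'$
contributes the other two.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|cc|cc}
 & & \multicolumn{2}{c|}{\text{for }H_n}
   & \multicolumn{2}{c}{\text{for }H}\\
 & r & p & s & p & s\\ \hline
\text{arc} & y-v & \pi(y,v) & 1-n & a & (-1,1)\\ \hline
\text{wide edge} & y+y'-v-v' & u_1 & 1-n & a & (-1,1)\\
 & yy'-vv' & u_2 & 3-n & 0 & (-1,3)
\end{array}
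\]
Here $\pi(y,v)=\sum_{j=0}^ny^jv^{n-j}$. The polynomials $u_1,u_2$
are chosen so that the sum of the products $pr$ over the two rows is
$y^{n+1}+(y')^{n+1}-v^{n+1}-(v')^{n+1}$; we will not need formulas
for them.

Let $K_n(\Gamma)$ and $K(\Gamma)$ be the Koszul factorizations
formed by all the rows of $\Gamma$ in the two theories. Both satisfy
$d^2=0$, because $\Gamma$ is closed. If $\Gamma$ has $m$ wide edges,
its cohomologies are
\[
H_n(\Gamma)=H(K_n(\Gamma))\{-m\},\qquad H(\Gamma)=H(K(\Gamma)).
\]

\subsection{The cohomologies of a closed braid}
Let $m_+(\Gamma)$ and $m_-(\Gamma)$ count the wide edges of $\Gamma$
that come from positive and from negative crossings. By definition,
$H_n(B)$ is the cohomology of a differential on
\begin{equation}\label{cube-n}
\bigoplus_\Gamma H_n(\Gamma)\{(n-1)w+m_+(\Gamma)-m_-(\Gamma)\}
\end{equation}
that preserves the quantum grading. Likewise, $H(B)$ is the
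cohomology of a differential on
\begin{equation}\label{cube}
\bigoplus_\Gamma H(\Gamma)\{0,l_\Gamma\}
\end{equation}
that preserves both gradings, for certain integers $l_\Gamma$. Both
sums run over all resolutions of $B$.

We use two more basic facts from \cite{KR1,KR2}. Up to graded
isomorphism, $H_n(B)$ and $H(B)$ do not depend on the marks. Also,
they are non-zero, since their graded Euler characteristics are, up
to normalization, the $\mathfrak{sl}(n)$ polynomial and the HOMFLY
polynomial of $B$. The second fact serves only to make the extreme
degrees in Theorem \ref{main} meaningful, and so to give the middle
inequalities.

\section{Resolved Braids}\label{resolved}

We begin with a general estimate. Recall that $f_1,\dots,f_k\in R$
is a regular sequence if each $f_j$ is a non-zero-divisor modulo
$(f_1,\dots,f_{j-1})$.

\begin{lemma}\label{divide}
Let $K$ be a Koszul factorization with $d^2=0$, with rows
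$(p_i,r_i)$ of shifts $s_i$. Let $f_1,\dots,f_k$ be a regular
sequence of homogeneous elements in the ideal generated by the $p_i$
and the $r_i$. Then
\[
P(H(K))\prod_{j=1}^k(1+z^{\deg f_j-\delta})\leq
P\bigl(R/(f_1,\dots,f_k)\bigr)\prod_{i=1}^N(1+z^{s_i}).
\]
\end{lemma}

\begin{proof}
Put $M_0=K$ and $M_j=K/(f_1,\dots,f_j)K$. As $K$ is free and the
sequence is regular, we have exact sequences of complexes
\[
0\rightarrow M_{j-1}\{\deg f_j\}\xrightarrow{f_j}M_{j-1}
\rightarrow M_j\rightarrow0.
\]
By \eqref{homotopy}, multiplication by $f_j$ equals $dh+hd$ for an
$R$-linear map $h$ on $K$. This map descends to $M_{j-1}$, so $f_j$
acts as zero on $H(M_{j-1})$. The connecting homomorphism has degree
$\delta$, so the long exact sequence breaks into the pieces
\[
0\rightarrow H^e(M_{j-1})\rightarrow H^e(M_j)\rightarrow
H^{e+\delta-\deg f_j}(M_{j-1})\rightarrow0.
\]
That is, $P(H(M_j))=(1+z^{\deg f_j-\delta})P(H(M_{j-1}))$. Thus the
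left side of the asserted inequality is $P(H(M_k))$, while the right
side is $P(M_k)$.
\end{proof}

Now draw $B$ as the closure of an upward braid whose $c=c_++c_-$
crossings lie at different heights. Put marks $x_1,\dots,x_b$ at the
bottom of this braid, and put a new mark on each of the two strands
leaving each crossing. Call the new marks $y_1,\dots,y_{2c}$. Fix a
resolution $\Gamma$ with $m$ wide edges. Its rows are of two kinds.
\begin{itemize}
\item There are $b$ \emph{closing rows}. The $i$-th belongs to the
arc that runs around the braid axis from the highest mark $v_i$ in
position $i$ to $x_i$. (Possibly $v_i=x_i$.)
\item There are $2c$ \emph{crossing rows}, two for each crossing. We
list them from the lowest crossing to the highest, using the order
of the table at a wide edge. Let $r_1,\dots,r_{2c}$ be their second
entries and $s_1,\dots,s_{2c}$ their shifts.
\end{itemize}
Let $S$ be $\Q[x_1,\dots,x_b]$ for $H_n$, and $\Q[a,x_1,\dots,x_b]$
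for $H$, so that $R=S[y_1,\dots,y_{2c}]$.

\begin{lemma}\label{monic}
For any non-zero graded quotient ring $A$ of $S$, the sequence
$r_1,\dots,r_{2c}$ is regular in $A[y_1,\dots,y_{2c}]$, and the
quotient by it has Poincar\'e series $P(A)(1+q^2)^m$.
\end{lemma}

\begin{proof}
We go up the braid. Let $A'$ be the ring obtained from $A$ by
adjoining the marks, and dividing by the $r_i$, of the crossings
already passed. The incoming marks $v,v'$ of the next crossing
define elements of $A'$, and its outgoing marks $y,y'$ are new
variables.

If the crossing is resolved into two arcs, we divide $A'[y,y']$ by
$y-v$ and $y'-v'$, and get $A'$ back. If it is resolved into a wide
edge, we first divide by $y+y'-v-v'$, which eliminates $y$. The next
element $yy'-vv'$ then becomes $-(y'-v)(y'-v')$, so the quotient is
$A'\oplus A'y'$, with Poincar\'e series $P(A')(1+q^2)$. At every
step we divide by a polynomial which, up to sign, is monic in a new
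variable. Such a polynomial is a non-zero-divisor, and it remains
one when the marks of the higher crossings are adjoined.
\end{proof}

We will apply Lemma \ref{divide} to sequences that end with
$r_1,\dots,r_{2c}$. Since $\deg r_i-\delta=s_i$, these elements
contribute to the left side the same factor that the crossing rows
contribute to the right side, namely
\[
E=\prod_{i=1}^{2c}(1+z^{s_i}).
\]
We start with the theory $H$.

\begin{proposition}\label{bound}
If $H(\Gamma)$ is non-zero in $a$-degree $k$, then $-b\leq k\leq-1$.
\end{proposition}

\begin{proof}
The variable $a$ is an entry of a closing row. By Lemma \ref{monic}
with $A=S/(a)$, the sequence $a,r_1,\dots,r_{2c}$ is regular. Lemma
\ref{divide} gives
\[
P(H(\Gamma))\,(1+tq^{-1})\,E\leq
\frac{(1+q^2)^m}{(1-q^2)^b}\,(1+t^{-1}q)^b\,E.
\]
The lowest and highest exponents of $t$ in $E$ are $-2c$ and $0$.
All coefficients are non-negative, so the exponents $k-2c$ and $k+1$
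of $t$ both occur on the left. Every exponent of $t$ on the right
lies between $-b-2c$ and $0$. Therefore $-b\leq k\leq-1$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{ineq} in Theorem \ref{main}]
The space $H(B)$ is a graded subquotient of \eqref{cube}, so by
Proposition \ref{bound} its $a$-degrees lie between $-b$ and $-1$.
Adding $\frac{w+b}{2}$ gives \eqref{ineq}.
\end{proof}

For $H_n$, the powers $x_1^n,\dots,x_b^n$ take the place of $a$.

\begin{proposition}\label{bound-n}
If $H_n(\Gamma)$ is non-zero in quantum degree $k$, then
$|k|\leq(n-1)b+m$.
\end{proposition}

\begin{proof}
The $i$-th closing row is $(\pi(x_i,v_i),\,x_i-v_i)$, and
\[
\pi(x_i,v_i)\equiv(n+1)x_i^n\pmod{x_i-v_i}.
\]
So $x_i^n$ lies in the ideal generated by the entries of this row.
The sequence $x_1^n,\dots,x_b^n$ is regular in $R$, and by Lemma
\ref{monic} with $A=S/(x_1^n,\dots,x_b^n)$ it remains regular when
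followed by $r_1,\dots,r_{2c}$. Here $P(A)=(q^{n-1}[n])^b$ and
$\deg x_i^n-\delta=n-1$, so Lemma \ref{divide} gives
\[
P(H(K_n(\Gamma)))\,(1+q^{n-1})^b\,E\leq
(q^{n-1}[n])^b\,(1+q^2)^m\,(1+q^{1-n})^b\,E.
\]
Multiplying by $q^{-m}$ and putting $F=(1+q^{n-1})^bE$, we obtain
\[
P(H_n(\Gamma))\cdot F\leq[n]^b\,[2]^m\cdot F.
\]
Let $\alpha$ and $\beta$ be the lowest and highest exponents in $F$,
and let $D=(n-1)b+m$. The exponents $k+\alpha$ and $k+\beta$ both
occur on the left, and every exponent on the right lies between
$-D+\alpha$ and $D+\beta$. Therefore $-D\leq k\leq D$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{ineq-n} in Theorem \ref{main}]
The space $H_n(B)$ is a graded subquotient of \eqref{cube-n}. By
Proposition \ref{bound-n} with $m=m_+(\Gamma)+m_-(\Gamma)$, the
quantum degrees in the summand of $\Gamma$ lie between
\[
(n-1)(w-b)-2m_-(\Gamma)\quad\text{and}\quad
(n-1)(w+b)+2m_+(\Gamma).
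\]
Since $m_\pm(\Gamma)\leq c_\pm$, this proves \eqref{ineq-n}.
\end{proof}

\begin{remark}
The argument does not assume that $H_n(\Gamma)$ is finite
dimensional; this is a consequence of Proposition \ref{bound-n}. The
braid hypothesis is used only to order the crossings so that the
incoming marks of each one are among the $x_i$ or belong to earlier
crossings.
\end{remark}

\end{document}
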